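\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dn}{{\downarrow}}
\title{A Converse to Wei-Type Duality Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract---}Xu, Kan and Han proved that, for two Galois connections between intervals of integers, Wei's partition is equivalent to Forney's identity with a constant step. We extend their theorem to arbitrary bounded finite posets and arbitrary steps, and then prove a converse to Wei-type duality. Consider any two monotone weights on the supports of a product of matrix spaces, and assume only that the weight hierarchy of a code under the first and that of its dual under the second always determine each other. We show that this forces a Forney identity, and we describe all such pairs of weights by their balls. For code flags no further hypothesis is needed. For single codes it suffices that one weight is graded or that no block is one-dimensional, and the latter condition on the ambient space is best possible. As applications, we obtain necessary and sufficient conditions for duality in the sum-rank, weighted poset block, $b$-symbol and weighted Hamming metrics, as well as a duality theorem for sum-rank metric codes with arbitrary block sizes.

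\section{Introduction}

For integers $a$ and $b$, we write $[a,b]=\{i\in\mathbb{Z}\mid a\leqslant i\leqslant b\}$. All posets are finite. The dual of a poset $T$ is denoted by $\overline{T}$, and the down-set generated by $X\subseteq T$ by $\dn X$. The symbol $\F$ stands for a finite field with $q$ elements.

Let $C\subseteq\F^m$ be a linear code of dimension $k$. Its $r$-th generalized Hamming weight $\bd_r(C)$ is the least support size of an $r$-dimensional subcode, and its $l$-th profile $\bK_l(C)$ is the largest dimension of a subcode with support size at most $l$. Wei \cite{Wei} proved that
\begin{equation}\label{wei}
\{\bd_r(C)\mid r\in[1,k]\}\sqcup\{m+1-\bd_r(C^\bot)\mid r\in[1,m-k]\}=[1,m],
\end{equation}
and Forney \cite{For} obtained this from the identity
\begin{equation}\label{forney}
\bK_l(C^\bot)=\bK_{m-l}(C)+l-k.
\end{equation}
In particular, the weight hierarchies of $C$ and $C^\bot$ determine each other.

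Analogues are known for poset metrics \cite{MF}, demi-matroids and code flags \cite{BJM,BJMS}, and the rank metric \cite{MM,Rav}. Xu, Kan and Han unified them in \cite[Theorem 2.2]{XKH}. Their theorem concerns two Galois connections between intervals of integers, where the profile grows by at most a constant $w$ at each step. It states that the appropriate versions of (\ref{wei}) and (\ref{forney}) are equivalent. This framework has recently been applied to further weights over rings in \cite{ZXCKH}. Di Giusto, Gorla and Ravagnani \cite{DGR} proved a duality theorem for test families of subspaces, again with a constant step, and gave heuristic evidence that their assumptions are minimal.

These results give sufficient conditions for duality. In the other direction there are counterexamples for particular metrics. Camps Moreno et al.\ \cite{CM} proved duality for the sum-rank metric when all blocks have the same larger side, and showed by an example that it can fail otherwise. Chen, Liu and Pan \cite{CLP} gave two codes with equal symbol-pair hierarchies whose duals have different ones, and proved a duality relation with a correction term that depends on the code. Such examples leave open whether duality is restored by measuring the dual code with a different weight, as is already necessary for poset metrics. For weight enumerators, the metrics admitting a MacWilliams identity have been classified within several families \cite{KO,PF}; see also \cite{Wood}. We know of no such classification for weight hierarchies.

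In this paper we give one. We allow two arbitrary monotone functions $g,h$ of the support and prescribe no relation between the two hierarchies, except that they determine each other. Our conclusion is that the maximal supports in each ball of $g$ all have the same dimension, and that their orthogonal complements generate the balls of $h$. Analogues of (\ref{wei}) and (\ref{forney}) then follow. The steps in these analogues need not be constant, so the theorem of \cite{XKH} has to be extended as well.

In Section 2, we carry out this extension (Theorem \ref{galois}). The interval $[0,m]$ becomes a poset, the function $l\mapsto wl$ becomes any strictly increasing function, and the growth hypothesis is dropped. This part is elementary.

In Section 3, we prove our main result, Theorem \ref{central}. It holds unconditionally for code flags of odd length, which are the objects treated in \cite[Section 7]{XKH}. For single codes it holds when $g$ is graded, as the Hamming, poset, rank, sum-rank and $b$-symbol weights are, and it holds for all weights when no block is one-dimensional. Theorem \ref{sharp} shows that every other ambient space of dimension at least $2$ carries an exception.

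In Section 4, we apply these results to specific metrics. For instance, no weight is dual to the sum-rank weight when the larger sides of the blocks differ, whereas a poset-valued refinement always satisfies duality. For $b\geqslant2$, the $b$-symbol weight on $\F^n$ has a dual weight exactly when $n\leqslant2b+1$.

\section{Duality for Galois connections over a poset}

In this section, $T$ is a poset with least element $0_T$ and greatest element $1_T$. We write $s\lessdot t$ when $t$ covers $s$.

\subsection{Poset-valued generalized weights}

A \emph{Galois connection} between posets $P$ and $Q$ is a pair of maps $\varphi:P\to Q$, $\psi:Q\to P$ such that $\varphi(a)\leqslant b\Longleftrightarrow a\leqslant\psi(b)$. Let $\mathcal{U}(T)$ be the set of nonempty up-sets of $T$, ordered by reverse inclusion. We identify $t\in T$ with $\{s\mid s\geqslant t\}$, so that $\mathcal{U}(T)=T$ when $T$ is a chain. A Galois connection between $[0,k]$ and $\mathcal{U}(T)$ satisfies
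\begin{equation}\label{adj}
t\in\varphi(a)\Longleftrightarrow a\leqslant\psi(t)\qquad(a\in[0,k],~t\in T).
\end{equation}
Hence $\psi$ preserves the order of $T$ and $\psi(1_T)=k$. Conversely, any map $\psi:T\to[0,k]$ with these two properties yields a Galois connection: define $\varphi$ by (\ref{adj}) and put $\psi(U)=\min_{t\in U}\psi(t)$. We regard $\varphi(a)$ as the $a$-th generalized weight and $\psi$ as the profile.

\subsection{The duality theorem}

We work with the following data.
\begin{itemize}
\item $0\leqslant k\leqslant N$ are integers, and $c:T\to[0,N]$ is strictly increasing with $c(0_T)=0$ and $c(1_T)=N$.
\item $(\varphi,\psi)$ is a Galois connection between $[0,k]$ and $\mathcal{U}(T)$.
\item $(\tau,\eta)$ is a Galois connection between $[0,N-k]$ and $\mathcal{U}(\overline{T})$.
\end{itemize}
For $s\lessdot t$, put $w(s,t)=c(t)-c(s)$, and let $\Lambda(s,t)$ be the union, counted with multiplicity, of the two sets
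\begin{gather*}
\{u\mid u\in[1,k],~t\in\varphi(u),~s\notin\varphi(u)\},\\
\{v+k-N+c(t)\mid v\in[1,N-k],~s\in\tau(v),~t\notin\tau(v)\}.
\end{gather*}

\begin{theorem}\label{galois}
The following statements are equivalent, where (2)--(5) are required for all $s\lessdot t$:

{\bf(1)} $\eta(t)=\psi(t)+N-c(t)-k$ for all $t\in T$;

{\bf(2)} $\psi(0_T)=\eta(1_T)=0$, and the entries of $\Lambda(s,t)$ are pairwise incongruent modulo $w(s,t)$;

{\bf(3)} $\Lambda(s,t)$ is a complete residue system modulo $w(s,t)$;

{\bf(4)} $\Lambda(s,t)$ meets every residue class modulo $w(s,t)$;

{\bf(5)} $\Lambda(s,t)$ has at least $w(s,t)$ entries.
\end{theorem}

\begin{proof}
By (\ref{adj}), the indices $u$ and $v$ that contribute to $\Lambda(s,t)$ run through $[\psi(s)+1,\psi(t)]$ and $[\eta(t)+1,\eta(s)]$. Here $\psi(s)\leqslant\psi(t)$ and $\eta(t)\leqslant\eta(s)$. We also have $\psi(1_T)=k$ and $\eta(0_T)=N-k$. Put
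$$\theta(t)=\psi(t)+N-c(t)-k-\eta(t).$$
Then
\begin{equation}\label{theta}
\theta(0_T)=\psi(0_T)\geqslant0,\quad\theta(1_T)=-\eta(1_T)\leqslant0,\quad\theta(t)-\theta(s)=|\Lambda(s,t)|-w(s,t).
\end{equation}

Suppose that (1) holds, i.e., $\theta=0$. The second set in $\Lambda(s,t)$ is then $[\psi(t)+1,\psi(s)+w(s,t)]$. So $\Lambda(s,t)$ lists each element of $[\psi(s)+1,\psi(s)+w(s,t)]$ once. This gives (3), and with (\ref{theta}) it gives (2). Clearly $(3)\Longrightarrow(4)\Longrightarrow(5)$.

Under (5), $\theta$ preserves the order, so $0\leqslant\theta(0_T)\leqslant\theta(t)\leqslant\theta(1_T)\leqslant0$ for all $t$. Under (2), $\theta$ reverses the order and vanishes at $0_T$ and $1_T$. In both cases $\theta=0$, which is (1).
\end{proof}

\begin{remark}
Take $T=[0,m]$, $N=wm$ and $c(l)=wl$, and identify $\overline{T}$ with $[0,m]$ by $l\mapsto m-l$. Then $\Lambda(l-1,l)$ consists of the $u$ with $\varphi(u)=l$ and the $v+k$ with $m+1-\tau(v)=l$, up to multiples of $w$. Sorting these by residue class, we obtain \cite[Theorem 2.2]{XKH}. Its hypotheses $\psi(0)=0$ and $\psi(l)-\psi(l-1)\leqslant w$ now follow from any of (1)--(5). The use of residue classes goes back to Ravagnani \cite{Rav}.
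\end{remark}

\section{Main result}

\subsection{Weights, balls and polars}

The following notation is used for the rest of the paper.
\begin{itemize}
\item $E$ is a nonempty finite set of \emph{blocks}, with integers $1\leqslant n_e\leqslant m_e$ for $e\in E$. A block is \emph{scalar} if $m_e=1$.
\item $V=\prod_{e\in E}\F^{n_e\times m_e}$ has dimension $N$ and carries the bilinear form $\sum_e\mathrm{tr}(\alpha_e\beta_e^{T})$. A \emph{code} is a subspace of $V$.
\item $L$ is the lattice of all tuples $x=(x_e)_{e\in E}$ of subspaces $x_e\subseteq\F^{n_e}$. Its least and greatest elements are $0$ and $1$, and $x^\bot=(x_e^\bot)_{e\in E}$.
\item The \emph{support} of $\alpha\in V$ is the tuple of column spaces $\chi(\alpha)=(\col(\alpha_e))_{e\in E}$. The support of a code is the join of the supports of its words.
\item $\delta(x)=\{\alpha\in V\mid\chi(\alpha)\leqslant x\}$, and $c(x)=\dim\delta(x)=\sum_em_e\dim x_e$ is called the \emph{dimension} of $x$.
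\end{itemize}
We have $\delta(x)^\bot=\delta(x^\bot)$ and $c(x^\bot)=N-c(x)$. Since $n_e\leqslant m_e$, every $x\in L$ is the support of a vector. If all $n_e=1$, we identify $L$ with $2^E$; then $\chi$ is the usual support and $x^\bot=E-x$.

As in \cite{BJM,XKH}, we also consider \emph{flags} $\bC=(C_1,\dots,C_p)$ of codes $C_1\supseteq\cdots\supseteq C_p$, always of odd length $p$. Put $\bC^\bot=(C_p^\bot,\dots,C_1^\bot)$ and
$$f_\bC(x)=\sum_{i=1}^p(-1)^{i-1}\dim(C_i\cap\delta(x)),\qquad k(\bC)=f_\bC(1).$$
A code is a flag of length $1$. The number $f_\bC(x)$ is the sum of $\dim(C_p\cap\delta(x))$ and the dimensions of the images of $C_i\cap\delta(x)$ in $C_i/C_{i+1}$ for odd $i<p$. Hence $f_\bC$ preserves the order, and $f_\bC(0)=0$. From $C_i^\bot\cap\delta(y)=(C_i+\delta(y^\bot))^\bot$ and the oddness of $p$, we get the standard identity
\begin{equation}\label{dual}
f_{\bC^\bot}(y)=f_\bC(y^\bot)+c(y)-k(\bC).
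\end{equation}

A \emph{weight} is an order-preserving map $g:L\to\mathbb{R}$ with $g(0)=0$ and $g(x)>0$ for $x\neq0$. For $a\in g[L]$, the \emph{ball} of radius $a$ is $\{x\mid g(x)\leqslant a\}$, and $\B(g)$ denotes the chain of all balls. For $r\in[1,k(\bC)]$ and a nonempty down-set $G\subseteq L$, let
$$\bd_r(\bC,g)=\min\{g(x)\mid r\leqslant f_\bC(x)\},\qquad\bK_G(\bC)=\max\{f_\bC(x)\mid x\in G\}.$$
For a code, $\bd_r$ is the least weight of the support of an $r$-dimensional subcode. If $G$ is the ball of radius $a$, then $\bd_r(\bC,g)\leqslant a\Longleftrightarrow r\leqslant\bK_G(\bC)$. This is the Galois connection of \cite{XKH}. It shows that the \emph{hierarchy} $\bd(\bC,g)=(\bd_r(\bC,g))_{r\in[1,k(\bC)]}$ and the \emph{profile} $(\bK_G(\bC))_{G\in\B(g)}$ determine each other. Both determine $k(\bC)$.

\begin{definition}
Two weights $g,h$ form a \emph{Wei pair for codes} (respectively, \emph{for flags}) if
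\begin{equation}\label{pair}
\bd(\bC,g)=\bd(\bC',g)\Longleftrightarrow\bd(\bC^\bot,h)=\bd(\bC'^\bot,h)
\end{equation}
for all codes (respectively, all flags of length $3$) $\bC$ and $\bC'$.
\end{definition}

Both notions are symmetric in $g$ and $h$. A Wei pair for flags is one for codes, as is seen from the flags $(C,0,0)$.

For a nonempty down-set $G$, let $c(G)=\max_{x\in G}c(x)$ and $M(G)=\{x\in G\mid c(x)=c(G)\}$. We call $G$ \emph{pure} if $G=\dn M(G)$, that is, if all its maximal elements have the same dimension. The \emph{polar} of $G$ is
$$G^\circ=\dn\{z^\bot\mid z\in M(G)\}.$$
It is pure, with $c(G^\circ)=N-c(G)$ and $M(G^\circ)=\{z^\bot\mid z\in M(G)\}$. In particular, $G^{\circ\circ}=G$ when $G$ is pure.

\begin{definition}
{\bf(1)} Two weights $g,h$ form a \emph{polar pair} if all balls of $g$ are pure and $\B(h)=\{G^\circ\mid G\in\B(g)\}$.

{\bf(2)} A weight $g$ is \emph{graded} if for all $x\in L$ and $a\in g[L]$ with $g(x)\leqslant a$, there is $y\geqslant x$ with $g(y)=a$.
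\end{definition}

\subsection{Codes and flags of small dimension}

In this subsection we test (\ref{pair}) on objects with $k\leqslant2$. Testing on small codes is also the method of the classifications for the MacWilliams identity in \cite{KO,PF}.

\begin{lemma}\label{one}
{\bf(1)} If $k(\bC)=1$, then $\bK_H(\bC^\bot)=c(H)-1+\bK_{H^\circ}(\bC)$ for every nonempty down-set $H$.

{\bf(2)} Two weights $g,h$ satisfy (\ref{pair}) for all one-dimensional codes if and only if, for all $x,x'\in L$,
\begin{equation}\label{sep}
g(x)=g(x')\Longleftrightarrow\text{$x$ and $x'$ lie in the same sets $H^\circ$, $H\in\B(h)$}.
\end{equation}
\end{lemma}

\begin{proof}
(1) The function $f_\bC$ takes values in $\{0,1\}$. By (\ref{dual}), $f_{\bC^\bot}(y)$ equals $c(H)-1+f_\bC(y^\bot)$ for $y\in M(H)$, and is at most $c(H)-1$ for the other $y\in H$. Now take the maximum.

(2) A one-dimensional code $C$ with support $x$ has hierarchy $(g(x))$, and $\bK_{H^\circ}(C)=1$ if and only if $x\in H^\circ$. Every $x\neq0$ occurs in this way. So by (1), condition (\ref{pair}) for these codes is (\ref{sep}) for nonzero $x,x'$. If exactly one of $x,x'$ is $0$, both sides of (\ref{sep}) are false, because $L^\circ=\{0\}$.
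\end{proof}

Thus, for a Wei pair, each $H^\circ$ is a union of fibres of $g$. The next lemmas serve to show that it is a ball of $g$.

\begin{lemma}\label{flag}
Let $(g,h)$ be a Wei pair for flags, $H\in\B(h)$ and $z\in M(H^\circ)$. If $g(x)\leqslant g(z)$, then $x\in H^\circ$.
\end{lemma}

\begin{proof}
We may assume that $x\notin\{0,z\}$, and then $z\neq0$. For each block $e$, choose a basis $b_1,\dots,b_d$ of $x_e+z_e$ that contains bases of $x_e$ and of $z_e$; note that $d\leqslant m_e$. Let the $i$-th column of $\alpha_e$ be $b_i$ if $b_i\in x_e$, and let all other columns be zero. Define $\beta_e$ likewise from $z_e$. Then $\chi(\alpha)=x$ and $\chi(\beta)=z$, so $\alpha$ and $\beta$ are linearly independent. If $\lambda+\mu\neq0$, the support of $\lambda\alpha+\mu\beta$ is $x$, $z$ or $x\vee z$.

Consider the flags
$$\bC=(\F\alpha+\F\beta,~\F(\alpha-\beta),~0),\qquad\bC'=(\F\alpha,~0,~0),$$
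both with $k=1$. We have $f_\bC(y)=1$ if and only if $\delta(y)$ contains some $\lambda\alpha+\mu\beta$ with $\lambda+\mu\neq0$, that is, if and only if $y\geqslant x$ or $y\geqslant z$. So both flags have hierarchy $(g(x))$. By (\ref{pair}) and Lemma \ref{one}(1), $\bK_{H^\circ}(\bC')=\bK_{H^\circ}(\bC)=1$, whence $x\in H^\circ$.
\end{proof}

To replace flags by codes, we need pencils of matrices with prescribed column spaces.

\begin{lemma}\label{pencil}
Let $m\geqslant\max\{n,2\}$, and let $X,Z$ be subspaces of $\F^n$. There are $A,B\in\F^{n\times m}$ with $\col(A)=X$, $\col(B)=Z$ and $\col(B-\lambda A)=X+Z$ for all $\lambda\in\F-\{0\}$.
\end{lemma}

\begin{proof}
Suppose that $X=Z$. Take any $A$ with $\col(A)=X$, and put $B=AR$, where $R$ is the companion matrix of an irreducible polynomial of degree $m$. Since $m\geqslant2$, the matrix $R-\lambda I$ is invertible for every $\lambda\in\F$, as required.

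Otherwise, by symmetry, assume that $X\not\subseteq Z$. Choose a basis $b_1,\dots,b_d$ of $X+Z$ and integers $1\leqslant r\leqslant s\leqslant d$ such that $b_1,\dots,b_s$ span $X$ and $b_{r+1},\dots,b_d$ span $Z$. Let the $i$-th column of $A$ be $b_i$ for $i\in[1,s]$. Let the $i$-th column of $B$ be $b_{i+1}$ for $i\in[r,s-1]$ and $b_i$ for $i\in[s+1,d]$. All other columns are zero. Then $\col(A)=X$ and $\col(B)=Z$. In the chosen basis, the first $d$ columns of $B-\lambda A$ form a triangular matrix whose diagonal entries are $-\lambda$ or $1$. So they span $X+Z$ when $\lambda\neq0$.
\end{proof}

\begin{lemma}\label{two}
Let $(g,h)$ be a Wei pair for codes, $H\in\B(h)$, $z\in M(H^\circ)$ and $g(x)\leqslant g(z)$. Let $S$ be the set of scalar blocks $e$ with $x_e=z_e=\F$. If $|S|\leqslant q-2$ and $c(x\vee z)\geqslant c(z)+2$, then $x\in H^\circ$.
\end{lemma}

\begin{proof}
Suppose that $x\notin H^\circ$. Then $x\neq0$, and hence $z\neq0$. We construct two codes that violate (\ref{pair}).

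Choose distinct nonzero elements $\lambda_\ast$ and $\lambda_e$ ($e\in S$) of $\F$, and define $\alpha,\beta\in V$ as follows. On a non-scalar block, take $(\alpha_e,\beta_e)$ from Lemma \ref{pencil} applied to $(x_e,z_e)$. For $e\in S$, take $(1,\lambda_e)$. On the other scalar blocks, take $\alpha_e,\beta_e\in\{0,1\}$ spanning $x_e,z_e$ respectively. Then $\chi(\alpha)=x$ and $\chi(\beta)=z$. For $\lambda\neq0$, the support of $\beta-\lambda\alpha$ is $x\vee z$, except that the scalar block $e\in S$ is lost when $\lambda=\lambda_e$. Its dimension is therefore at least $c(x\vee z)-1>c(z)$.

Choose a block $j$ with $x_j\not\subseteq z_j$, and obtain $\alpha',\beta'$ from $\alpha,\beta$ by changing only this block.
\begin{itemize}
\item If $j$ is not scalar, take $(\alpha'_j,\beta'_j)$ from Lemma \ref{pencil} applied to $(x_j,x_j+z_j)$. Then $\chi(\beta')>z$, and $\chi(\beta'-\lambda\alpha')=\chi(\beta-\lambda\alpha)$ for $\lambda\neq0$.
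\item If $j$ is scalar, replace $(\alpha_j,\beta_j)=(1,0)$ by $(1,\lambda_\ast)$. Again $\chi(\beta')>z$, and $\chi(\beta'-\lambda\alpha')=\chi(\beta-\lambda\alpha)$ for $\lambda\notin\{0,\lambda_\ast\}$. The support of $\beta'-\lambda_\ast\alpha'$ is $x\vee z$ with block $j$ removed. It lies strictly above $z$, since $c(x\vee z)\geqslant c(z)+2$.
\end{itemize}
In both cases $\chi(\alpha')=x$, and for every $\lambda\in\F$ the following hold:

$(i)$ $\chi(\beta-\lambda\alpha)$ and $\chi(\beta'-\lambda\alpha')$ are equal, or both are $\geqslant z$;

$(ii)$ $c(\chi(\beta'-\lambda\alpha'))>c(z)$.

\noindent In particular, none of these vectors is zero. So $C=\F\alpha+\F\beta$ and $C'=\F\alpha'+\F\beta'$ have dimension $2$. Both have support $x\vee z$, so $\bd_2(C,g)=\bd_2(C',g)$. Both contain a word with support $x$, and any support $\geqslant z$ has weight at least $g(x)$. So $(i)$ gives $\bd_1(C,g)=\bd_1(C',g)$.

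We now compare the duals. Since $z^\bot\in M(H)$ and $f_C(z)\geqslant1$, (\ref{dual}) gives $\bK_H(C^\bot)\geqslant c(H)-1$. Next let $y\in H$, and put $i=c(H)-c(y)$, so that $c(y^\bot)=c(z)+i$. We claim that $f_{C'}(y^\bot)\leqslant i$. If $i=0$, then $y^\bot\in H^\circ$, so $\alpha'\notin\delta(y^\bot)$, and $(ii)$ excludes all the words $\beta'-\lambda\alpha'$. If $i=1$, then $c(y^\bot)<c(x\vee z)$, so $C'\not\subseteq\delta(y^\bot)$. If $i\geqslant2$, the claim is trivial. By (\ref{dual}), the claim gives $\bK_H(C'^\bot)\leqslant c(H)-2$. This contradicts (\ref{pair}).
\end{proof}

\subsection{The central theorem}

We can now characterize Wei pairs.

\begin{theorem}\label{central}
For any two weights $g$ and $h$, the following statements are equivalent:

{\bf(1)} $(g,h)$ is a polar pair;

{\bf(2)} There is a bijection $\sigma:\B(g)\to\B(h)$ such that, for every flag $\bC$ and every $G\in\B(g)$,
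\begin{equation}\label{genforney}
\bK_{\sigma(G)}(\bC^\bot)=\bK_G(\bC)+N-c(G)-k(\bC);
\end{equation}

{\bf(3)} $(g,h)$ is a Wei pair for flags.

\noindent They imply the next statement, and are equivalent to it if $g$ is graded or if there is no scalar block:

{\bf(4)} $(g,h)$ is a Wei pair for codes.
\end{theorem}

\begin{proof}
$(1)\Longrightarrow(2)$ Put $\sigma(G)=G^\circ$. This is a bijection because $G^{\circ\circ}=G$. By purity, $\bK_G(\bC)$ is the maximum of $f_\bC(z)$ over $z\in M(G)$. Likewise $\bK_{G^\circ}(\bC^\bot)$ is the maximum of $f_{\bC^\bot}(z^\bot)$ over the same set. Now apply (\ref{dual}).

$(2)\Longrightarrow(3)\Longrightarrow(4)$ By (\ref{genforney}) and $k(\bC^\bot)=N-k(\bC)$, the two profiles determine each other, and hence so do the two hierarchies. The second implication was noted above.

It remains to deduce (1) in each of three cases: (a) statement (3) holds; (b) statement (4) holds and there is no scalar block; (c) statement (4) holds and $g$ is graded. In all of them, (\ref{sep}) holds for $(g,h)$ and for $(h,g)$.

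\emph{Step 1: $H^\circ\in\B(g)$ for every $H\in\B(h)$.} Let $a$ be the maximum of $g$ on $H^\circ$. It is attained at some $z\in M(H^\circ)$. We must show that $g(x)\leqslant a$ implies $x\in H^\circ$. In case (a), this is Lemma \ref{flag}. In case (b), either $x\leqslant z$, or $c(x\vee z)\geqslant c(z)+2$ and Lemma \ref{two} applies with $S=\emptyset$. In case (c), choose $y\geqslant x$ with $g(y)=a$. Then $y\in H^\circ$ by (\ref{sep}), and so $x\in H^\circ$.

\emph{Step 2: $\B(g)=\{H^\circ\mid H\in\B(h)\}$.} Let $g(x)<g(x')$ be consecutive values of $g$. By (\ref{sep}), some $H^\circ$ contains exactly one of $x,x'$. By Step 1, it is the ball of radius $g(x)$. The remaining ball is $L=\{0\}^\circ$.

In particular, all balls of $g$ are pure. Cases (a) and (b) are symmetric in $g$ and $h$, so there Step 2 also gives $\B(h)=\{G^\circ\mid G\in\B(g)\}$, which proves (1).

\emph{Step 3: case (c).} Let $G_0\subsetneq\cdots\subsetneq G_\ell$ be the balls of $g$. Since $g$ is graded, the weight of every member of $M(G_i)$ is the radius of $G_i$. So $M(G_{i-1})\not\subseteq M(G_i)$, and therefore $c(G_0)<\cdots<c(G_\ell)$.

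Put $Z_i=M(G_i^\circ)$. By Step 2, the sets $M(H)$ with $H\in\B(h)$ are exactly $Z_0,\dots,Z_\ell$. Let $H_i$ be the smallest ball of $h$ with $M(H_i)=Z_i$, and let $b_i$ be its radius. As $c(H_i)=N-c(G_i)$, we have $b_0>\cdots>b_\ell$. A ball $H\subseteq H_i$ that meets $Z_i$ has $c(H)=c(H_i)$, so $M(H)=Z_i$ and $H=H_i$. Thus $h$ takes the constant value $b_i$ on $Z_i$.

Let $i<\ell$ and $z\in M(G_i)$. Since $G_{i+1}$ is pure, $z\leqslant z'$ for some $z'\in M(G_{i+1})$. Then $z'^\bot\in Z_{i+1}\cap G_i^\circ$. By (\ref{sep}) for $(h,g)$, the set $G_i^\circ$ is a union of fibres of $h$, so it contains all of $Z_{i+1}$. Hence
$$L=G_0^\circ\supseteq G_1^\circ\supseteq\cdots\supseteq G_\ell^\circ.$$
By (\ref{sep}) for $(h,g)$ again, $h$ is constant on each difference $G_i^\circ-G_{i+1}^\circ$, where $G_{\ell+1}^\circ=\emptyset$. This difference contains $Z_i$ for reasons of dimension, so the constant is $b_i$. Therefore the balls of $h$ are $G_0^\circ,\dots,G_\ell^\circ$, which proves (1).
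\end{proof}

The existence of a dual weight can now be read off from $g$ alone, and a Wei-type partition always comes with it.

\begin{corollary}\label{exist}
{\bf(1)} A weight $g$ belongs to a polar pair $(g,h)$ if and only if its balls are pure and, for any balls $G,G'$ with $c(G)<c(G')$, every member of $M(G')$ lies above a member of $M(G)$. The weight $h$ is then unique up to a strictly increasing change of its values.

{\bf(2)} Let $(g,h)$ be a polar pair. Choose balls $G_0\subsetneq\cdots\subsetneq G_\ell$ of $g$, one for each value of $c$ on $\B(g)$. Let $a_l$ and $b_l$ be the radii of $G_l$ and $G_l^\circ$. For any flag $\bC$ with $k(\bC)=k$ and any $l\in[1,\ell]$, the two sets
\begin{gather*}
\{u\mid a_{l-1}<\bd_u(\bC,g)\leqslant a_l\},\\
\{v+k-N+c(G_l)\mid b_l<\bd_v(\bC^\bot,h)\leqslant b_{l-1}\}
\end{gather*}
are disjoint and together form a complete residue system modulo $c(G_l)-c(G_{l-1})$.
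\end{corollary}

\begin{proof}
(1) Every chain of down-sets from $\{0\}$ to $L$ is the set of balls of a weight, which is unique up to a strictly increasing change of values. So we must decide when the polars form a chain. If $G\subseteq G'$ and $c(G)=c(G')$, then $M(G)\subseteq M(G')$, and hence $G^\circ\subseteq G'^\circ$. If $c(G)<c(G')$, then $c(G'^\circ)<c(G^\circ)$, so the polars are comparable exactly when $G'^\circ\subseteq G^\circ$. This is the stated condition.

(2) Apply Theorem \ref{galois} to $T=[0,\ell]$ with $c(l)=c(G_l)$, $\psi(l)=\bK_{G_l}(\bC)$ and $\eta(l)=\bK_{G_l^\circ}(\bC^\bot)$. Its statement (1) holds by (\ref{genforney}).
\end{proof}

\begin{example}
The bijection $G\mapsto G^\circ$ need not reverse inclusion, unlike $l\mapsto m-l$ in (\ref{forney}). Let $V=\F^E$, and split $E$ into two parts of size at least $2$. Put $g(J)=5/2$ if $J$ is a pair meeting both parts, and $g(J)=|J|$ otherwise. Every point lies in a pair inside one part, and every triple contains such a pair. So Corollary \ref{exist}(1) applies. The balls $G\subsetneq G'$ of radii $2$ and $5/2$ satisfy $G^\circ\subsetneq G'^\circ$.
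\end{example}

\subsection{Sharpness}

One would like (4) to imply (1) in Theorem \ref{central} with no hypothesis. This is false, and we can say exactly in which ambient spaces it fails.

\begin{theorem}\label{sharp}
Every Wei pair for codes in $V$ is a polar pair if and only if $V$ has no scalar block or $N=1$.
\end{theorem}

\begin{proof}
If $N=1$, every weight is graded. So sufficiency follows from Theorem \ref{central}.

Now let $N\geqslant2$, and let $x\in L$ be the support of a scalar block, so that $c(x)=1$. Define $g(0)=0$, $g(x)=1$, $g(y)=2$ for $0\neq y\leqslant x^\bot$, and $g(y)=3$ otherwise. The polar of the ball $\{0,x\}$ is $\dn\{x^\bot\}$, which is not a ball. So $(g,g)$ is not a polar pair.

The profile of a $k$-dimensional code $C$ is $(0,~f_C(x),~\max\{f_C(x),f_C(x^\bot)\},~k)$. If $f_C(x)=0$, the third entry is $f_C(x^\bot)$. If $f_C(x)=1$, then $C$ is not contained in the hyperplane $\delta(x^\bot)$, so $f_C(x^\bot)=k-1$. Hence the profile is equivalent to the triple $(f_C(x),f_C(x^\bot),k)$. By (\ref{dual}), the triples of $C$ and $C^\bot$ determine each other. So $(g,g)$ is a Wei pair for codes.
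\end{proof}

\begin{remark}
An exceptional pair requires a scalar block and two non-graded weights, and its duality does not extend to flags. We do not classify all exceptional pairs. Theorem \ref{wham} below treats the weighted Hamming metric paired with itself.
\end{remark}

\section{Wei-type duality for codes with various metrics}

\subsection{Families of support spaces}

Let $\Phi\subseteq L$ contain $0$ and $1$, and put $\Phi^\bot=\{z^\bot\mid z\in\Phi\}$. The weight $g_\Phi(x)=\min\{c(z)\mid x\leqslant z\in\Phi\}$ satisfies
$$\bd_r(\bC,g_\Phi)=\min\{c(z)\mid z\in\Phi,~r\leqslant f_\bC(z)\}.$$

\begin{theorem}\label{family}
Suppose that every $z\in\Phi$ is comparable, for every $s\in c[\Phi]$, with a member of $\Phi$ of dimension $s$. Then $(g_\Phi,g_{\Phi^\bot})$ is a polar pair. Otherwise $g_\Phi$ belongs to no Wei pair for flags and, if there is no scalar block, to no Wei pair for codes.
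\end{theorem}

\begin{proof}
The ball $G$ of radius $s$ is $\dn\{z\in\Phi\mid c(z)\leqslant s\}$, and $M(G)=\{z\in\Phi\mid c(z)=s\}$. So the hypothesis is precisely the condition in Corollary \ref{exist}(1). When it holds, the ball of $g_{\Phi^\bot}$ of radius $N-s$ is $G^\circ$. When it fails, apply Theorem \ref{central}.
\end{proof}

\begin{remark}
Abundances \cite[Definition 3.1]{XKH} and test families \cite{DGR} are both defined by an upward and a downward containment axiom, and are used with a constant step. In the setting of Theorem \ref{family}, both containment axioms are necessary and the constant step is not.
\end{remark}

\subsection{Sum-rank metric}

The sum-rank weight is $g_{\mathrm{sr}}(x)=\sum_e\dim x_e$. We use column supports throughout, whereas \cite{CM} also admits row supports in square blocks.

Partition $E$ into nonempty sets $E_1,\dots,E_p$ such that $m_e=w_j$ for $e\in E_j$. The \emph{type} of $x\in L$ is $\tp(x)=(\sum_{e\in E_j}\dim x_e)_{j\in[1,p]}$. Put $\nu=\tp(1)$ and $T=\prod_j[0,\nu_j]$, with $c(t)=\sum_jw_jt_j$. For a flag $\bC$, define
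$$\mathbf{D}_r(\bC)=\{\tp(x)\mid r\leqslant f_\bC(x)\}.$$
These sets refine the usual hierarchy, since $\bd_r(\bC,g_{\mathrm{sr}})$ is the least coordinate sum in $\mathbf{D}_r(\bC)$.

\begin{theorem}
{\bf(1)} The weight $g_{\mathrm{sr}}$ belongs to a Wei pair for codes if and only if all $m_e$ are equal.

{\bf(2)} For arbitrary block sizes and any flag $\bC$ with $k(\bC)=k$, the sequences $(\mathbf{D}_u(\bC))_{u\in[1,k]}$ and $(\mathbf{D}_v(\bC^\bot))_{v\in[1,N-k]}$ determine each other. If $s\lessdot t$ differ in coordinate $j$, then the sets
\begin{gather*}
\{u\mid t\in\mathbf{D}_u(\bC),~s\notin\mathbf{D}_u(\bC)\},\\
\{v+k-N+c(t)\mid\nu-s\in\mathbf{D}_v(\bC^\bot),~\nu-t\notin\mathbf{D}_v(\bC^\bot)\}
\end{gather*}
are disjoint and together form a complete residue system modulo $w_j$.
\end{theorem}

\begin{proof}
(1) The weight is graded, and the maximal elements of its ball of radius $1$ have dimensions $m_e$, $e\in E$. So necessity follows from Theorem \ref{central}. Sufficiency is known (cf.\ \cite{CM}) and is the case $\Phi=L$ of Theorem \ref{family}.

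(2) Let $\psi(t)=\max\{f_\bC(x)\mid\tp(x)=t\}$ and $\eta(t)=\max\{f_{\bC^\bot}(y)\mid\tp(y)=\nu-t\}$. A support can be enlarged to any larger type, so $\psi$ preserves and $\eta$ reverses the order. By Section 2.1 they define Galois connections, with $\varphi(u)=\mathbf{D}_u(\bC)$ and $\tau(v)=\{t\mid\nu-t\in\mathbf{D}_v(\bC^\bot)\}$. Since $\tp(x^\bot)=\nu-\tp(x)$, (\ref{dual}) gives statement (1) of Theorem \ref{galois}. This proves the mutual determination, and statement (3) of that theorem gives the rest.
\end{proof}

\subsection{Weighted poset block metric}

Let all $n_e=1$, so that $V=\prod_e\F^{m_e}$ and $L=2^E$. Fix a poset $\mathbf{P}$ on $E$ and positive reals $\omega_e$, and write $\omega(I)=\sum_{e\in I}\omega_e$. Let $g_{\mathbf{P}}(J)=\omega(I)$, where $I$ is the ideal (down-set) of $\mathbf{P}$ generated by $J$.

\begin{theorem}
Consider the condition
\begin{equation}\label{inc}
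\text{$\omega_i=\omega_j$ and $m_i=m_j$ whenever $i,j$ are incomparable in $\mathbf{P}$}.
\end{equation}

{\bf(1)} $(g_{\mathbf{P}},g_{\overline{\mathbf{P}}})$ is a Wei pair for flags if and only if (\ref{inc}) holds. If all $m_e\geqslant2$, the same is true for codes.

{\bf(2)} If $\omega$ is constant, then $g_{\mathbf{P}}$ belongs to a Wei pair for codes if and only if (\ref{inc}) holds.
\end{theorem}

\begin{proof}
We first show that (\ref{inc}) holds if and only if $\omega(I)$ and $c(I)$ depend only on $|I|$ for ideals $I$. For two ideals $I,J$, every element of $I-J$ is incomparable with every element of $J-I$, which gives one direction. For the other, let $i,j$ be incomparable and let $I$ be the ideal they generate. Then $I-\{i\}$ and $I-\{j\}$ are ideals of the same size.

Assume (\ref{inc}). Every proper ideal can be extended by one element, so the balls of $g_{\mathbf{P}}$ are generated by the ideals of size $l$, for $l\in[0,|E|]$. The same holds for $\overline{\mathbf{P}}$, whose ideals are the complements of those of $\mathbf{P}$. So $(g_{\mathbf{P}},g_{\overline{\mathbf{P}}})$ is a polar pair, and sufficiency follows in both parts.

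For necessity, note that $g_{\mathbf{P}}$ is graded when $\omega$ is constant. So by Theorem \ref{central}, we may assume in both parts that the pair is polar. An ideal $I$ is maximal in the ball $G$ of radius $\omega(I)$, so $c(I)=c(G)$ by purity. Hence $c(I)$ is a nondecreasing function of $\omega(I)$. This proves (2).

In (1), this function is strictly increasing. Indeed, suppose that $I,J$ are ideals with $\omega(I)<\omega(J)$ and $c(I)=c(J)$, and let $G$ be as above. The ball $G^\circ$ of $g_{\overline{\mathbf{P}}}$ contains $E-I$, and hence the lighter set $E-J$. By dimension, $E-J\in M(G^\circ)$. So $J\in G$, a contradiction.

Thus distinct balls have distinct dimensions, and $M(G)$ consists of the ideals whose weight is the radius of $G$. Let $a_0<\cdots<a_\ell$ be the radii. By Corollary \ref{exist}(1), every ideal $I$ lies in a chain of ideals with weights $a_0,\dots,a_\ell$. No further ideal can be inserted in such a chain, so consecutive members differ by one element. Hence $\omega(I)=a_{|I|}$, and (\ref{inc}) follows.
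\end{proof}

\subsection{The $b$-symbol and weighted Hamming metrics}

Finally, let $V=\F^n$, so that all blocks are scalar. For $2\leqslant b\leqslant n$, the \emph{$b$-symbol weight} $g_b(J)$ of $J\subseteq\mathbb{Z}/n\mathbb{Z}$ is the number of $i$ such that $\{i,\dots,i+b-1\}$ meets $J$. Its hierarchy was introduced by Liu and Pan \cite{LP}, and $b=2$ is the symbol-pair case.

\begin{theorem}
The weight $g_b$ belongs to a Wei pair for codes if and only if $n\leqslant2b+1$.
\end{theorem}

\begin{proof}
A \emph{gap} of a nonempty set $J$ is a maximal cyclic interval disjoint from $J$. We have
$$g_b(J)=n-\sum_{\text{gaps }I}\max\{|I|-b+1,0\}.$$
Singletons have weight $b$. If $0<g_b(J)<n$, adding an end point of a gap of size at least $b$ raises the weight by $1$. So $g_b$ is graded, and by Theorem \ref{central} it suffices to check the condition in Corollary \ref{exist}(1).

Let $n\geqslant2b+2$. Take a set with exactly one gap, of size $b+1$, and a set with exactly two gaps, both of size $b$. Each has weight $n-2$, and adding any point to either increases its weight. Their sizes $n-b-1$ and $n-2b$ differ, so the ball of radius $n-2$ is not pure.

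Let $n\leqslant2b+1$. A nonempty set then has at most one gap of size at least $b$. So for $a\in[b,n-1]$, the ball of radius $a$ is generated by the cyclic intervals of size $a-b+1$. The other balls are $\{\emptyset\}$ and $L$, and the condition holds.
\end{proof}

\begin{remark}
For $n\geqslant6$ and every $q$, the symbol-pair weight therefore has no dual weight. So the failure of duality exhibited in \cite[Example 3.10]{CLP} cannot be repaired by changing the weight on the dual code.
\end{remark}

\begin{theorem}\label{wham}
Let $0<\omega_1\leqslant\cdots\leqslant\omega_n$, and let $g(J)=\sum_{i\in J}\omega_i$ for $J\subseteq[1,n]$. Then $(g,g)$ is a Wei pair for codes if and only if $\omega_1=\omega_n$, or $n=2$, or $n=3$ and $\omega_3<\omega_1+\omega_2$.
\end{theorem}

\begin{proof}
If $\omega_1=\omega_n$, this is Wei's theorem. Assume that $\omega_1<\omega_n$.

Let $n\geqslant4$, and let $H$ be the ball of radius $g([1,n-2])$. Then $M(H^\circ)$ consists of the pairs of largest weight. So $z=\{n-1,n\}\in M(H^\circ)$, while the lighter pair $x=\{1,2\}$ is not in $H^\circ$. Since $x$ and $z$ are disjoint, Lemma \ref{two} shows that $(g,g)$ is not a Wei pair.

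Let $n\leqslant3$. Every nonzero proper code has dimension or codimension $1$. So by Lemma \ref{one}, $(g,g)$ is a Wei pair if and only if (\ref{sep}) holds.

Suppose that $n=3$ and $\omega_3\geqslant\omega_1+\omega_2$. Every ball containing $\{3\}$ contains $\{1,2\}$, so $\{3\}$ lies in no $M(H)$. Then $\{1,2\}$ and $\{1,2,3\}$ both lie only in the polar $L$, and (\ref{sep}) fails.

In the remaining cases, smaller sets are strictly lighter. So the polars of the balls are the sets
$$\dn\{J\mid|J|=|I|,~g(J)\geqslant g(I)\},\qquad I\subseteq[1,n].$$
These separate any two sets that differ in size or in weight. Two distinct sets of equal weight are exchanged by a transposition preserving $\omega$, which fixes every polar. Hence (\ref{sep}) holds.
\end{proof}

\end{document}
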